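\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\e{\epsilon}
\def\la{\lambda}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{The optimal noise threshold for nonlinear random perturbations of reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stochastic reaction-diffusion equations in a bounded domain whose diffusion coefficient depends on the conditional expectation of a function of the final state. Cerrai, Guatteri and Tessitore proved well-posedness when the noise intensity is below a threshold that depends on the horizon $T$ and on the integrability exponent $p$. We find the optimal order of this threshold. It is $1$, $T^{-2\gamma}$ or $e^{-2(k-\alpha_1)T}$, according as the one-sided Lipschitz constant $k$ of the reaction is smaller than, equal to, or larger than the principal eigenvalue $\alpha_1$. Here $\gamma$ measures the spatial roughness of the noise. Above the threshold there may be no solution. One threshold serves for all $p>1$, while for $p=1$ uniqueness can fail at every intensity. For elliptic, weakly coupled noise we obtain a threshold independent of $T$, for every $k$.
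\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many effects of a small noise on a dynamical system appear only on time scales that diverge as the noise vanishes. When the diffusion coefficient depends on the expected future of the trajectory, it is not even clear that the perturbed system exists on such scales.

Perturbations of this kind were studied in finite dimension by Freidlin and Koralov \cite{FK}, in connection with quasi-linear parabolic equations on exponentially long time intervals. Cerrai, Guatteri and Tessitore began the extension to infinite dimension. In \cite{CGT1} they treated Lipschitz drifts and covariances that are small trace-class perturbations of a fixed non-degenerate operator. In \cite{CGT2} they considered, in a smooth bounded domain $\O\subset\R^d$, the equation
\begin{equation}\label{intro}
\partial_sX(s)=\mathcal AX(s)+f(X(s))+\sqrt\e\,\sigma\big(X(s),\E(g(X(t))|\F_s)\big)\,\partial_sW_s,\qquad s\le t,
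\end{equation}
with Dirichlet boundary conditions. Here $\sigma$ and $g$ are Lipschitz, $f$ is continuous, and $u\mapsto f(u)-ku$ is non-increasing. Their Theorem 4.1 asserts that, for $t\le T$ and $\e\le\e_{T,p}$, there is a unique solution with finite $p$-th moment. For $k>0$, the threshold given by their estimates decays at least as fast as $e^{-2kT}$.

Equation \eqref{intro} is a coupled forward-backward system, and such systems need not be solvable \cite{Ant}. In finite dimension, arbitrary horizons can be reached under dissipativity and weak coupling \cite{PT}, or under non-degeneracy \cite{Del}. It is therefore natural to ask whether the smallness of $\e$ is needed in \eqref{intro}, and how the threshold really depends on $T$ and $p$.

This paper answers both questions. Let $\alpha_1$ be the principal eigenvalue of $-\mathcal A$, and let $\gamma\in(0,1)$ be the roughness exponent of the noise (see Hypothesis \ref{H3}; for space-time white noise in $d=1$ it is $1/2$). We set
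\begin{equation}\label{Theta}
\omega:=k-\alpha_1,\qquad
\Theta(T):=\begin{cases}1,&\omega<0,\\ T^{2\gamma},&\omega=0,\\ e^{2\omega T},&\omega>0.\end{cases}
\end{equation}
We prove that \eqref{intro} is well posed, for all $p>1$ at once, when $\e\,\Theta(T)$ is small. An explicit example has no solution when $\e\,\Theta(T)$ is large. Thus the lifespan that can be guaranteed in this class of equations is infinite, of order $\e^{-1/(2\gamma)}$, or equal to $(2\omega)^{-1}\log(1/\e)+O(1)$, in the three cases. The range $p>1$ is also optimal. Theorem 4.1 of \cite{CGT2} is stated for $p\ge1$ and proved for large $p$, and we show that its uniqueness assertion is false for $p=1$.

The scales of \cite{FK} thus require further assumptions when $\omega>0$, as happens for the bistable Allen--Cahn equation. We show that one threshold works for all $T$ if $\sigma$ is bounded and elliptic, finitely many low modes are forced, and the coupling is weak. We do not know whether the last condition can be removed.

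Our proofs go through a decoupling field, that is, a function $v$ with $\E(g(X(t))|\F_s)=v(s,X(s))$. The reduction of well-posedness to a Lipschitz bound on $v$ is well known in finite dimension \cite{Del,FI,MWZZ}. See \cite{Zhou} for the $L^p$ theory, and \cite{DGu,DGr} for fixed point constructions in classes of Lipschitz fields. As in \cite{CGT2}, the reaction is handled by the solution map of Salins \cite{Sal}.

The main new estimate is Proposition \ref{onestep}. It says that a noise coefficient with Lipschitz constant $\kappa$ raises the growth rate of the mean distance between two solutions from $\omega$ to at most $\omega+c\kappa^{1/\gamma}$. The correction comes from a boundary layer of width $\kappa^{1/\gamma}$, where the noise can change the sign of the difference. The same layer produces the counterexample for $\omega=0$. In the elliptic case we use instead the asymptotic coupling method of \cite{Hai,HM,BKS}.

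\section{Assumptions}

Throughout, $\O\subset\R^d$ is bounded, open and connected, with smooth boundary. We write $H=L^2(\O)$ and $E=C(\bar\O)$, and we denote by $E_0\subset E$ the subspace of functions vanishing on $\partial\O$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

\subsection{The coefficients}
Let $V$ be a separable Banach space. In \cite{CGT2} one has $V=E\times\R$.

\begin{Hypothesis}\label{H1}
\begin{enumerate}
\item[1.] The map $g:E\to V$ has Lipschitz constant $L_g$, and $\sigma:E\times V\to E$ satisfies
\[|\sigma(x_1,y_1)-\sigma(x_2,y_2)|_E\le L_\sigma|x_1-x_2|_E+L'_\sigma|y_1-y_2|_V.\]
\item[2.] We have $f(u)=ku+\phi(u)$, where $k\in\R$ and $\phi:\R\to\R$ is continuous and non-increasing.
\end{enumerate}
\end{Hypothesis}

We set $L:=L_\sigma+L'_\sigma L_g$. The functions $f$ and $\phi$ act on $E$ by composition, and $\sigma$ acts on the noise by multiplication.

\subsection{The operator $A$}

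\begin{Hypothesis}\label{H2}
We have $\mathcal A=\frac12\sum_{i,j}\partial_i(a_{ij}\partial_j)$, where the matrix $a=[a_{ij}]$ is symmetric, uniformly positive definite and of class $C^1(\bar\O)$.
\end{Hypothesis}

Let $A$ be the Dirichlet realization of $\mathcal A$ in $H$, with orthonormal eigenfunctions $Ae_i=-\alpha_ie_i$, where $0<\alpha_1<\alpha_2\le\cdots$ and $e_1>0$. We put
\[S(s):=e^{sA},\qquad S_k(s):=e^{ks}S(s),\qquad m(x):=\langle x,e_1\rangle_H.\]

We use the following classical facts (see \cite[Section 3.1.5]{Lun}, \cite{Dav} and \cite{GT}). The operator $S(s)$ has a kernel with $0\le K(s,\xi,\xi')\le cs^{-d/2}$ and $\int K(s,\xi,\xi')\,d\xi'\le1$. It maps $H$ into $E_0$ for $s>0$, the semigroup is strongly continuous on $E_0$, and
\begin{equation}\label{grad}
s^{1/2}|\nabla S(s)x|_E+s\,|\partial_sS(s)x|_E\le c\,|x|_E,\qquad 0<s\le1.
\end{equation}
Moreover $e_1\in C^1(\bar\O)$. By Hopf's lemma, $e_1$ is comparable to $\dist(\cdot,\partial\O)$ and $\nabla e_1\ne0$ on $\partial\O$.

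It follows that $|S(1)x|\le c|x|_He_1$ and, by duality, that $|S(1)x|_H\le c\,m(|x|)$. Together with the spectral gap, this gives the intrinsic ultracontractivity estimate (cf.\ \cite{Dav})
\begin{equation}\label{IU}
|e^{-\omega s}S_k(s)x-m(x)e_1|\le c\,e^{-(\alpha_2-\alpha_1)s}\,m(|x|)\,e_1,\qquad s\ge2.
\end{equation}

\subsection{The noise}
Let $(\Omega,\F,(\F_s),\P)$ satisfy the usual conditions. We take $W=Q^{1/2}\mathcal W$, where $\mathcal W$ is a cylindrical $(\F_s)$-Wiener process in $H$ and $Q$ is bounded, symmetric and non-negative.

\begin{Hypothesis}\label{H3}
There are $\gamma\in(0,1)$ and $c>0$ such that
\[|S(s)(h\,Q^{1/2}w)|_E\le c\,s^{-\gamma/2}|h|_E|w|_H,\qquad 0<s\le1,\quad h\in E,\quad w\in H.\]
\end{Hypothesis}

\begin{Remark}
This includes all the noises of \cite{CGT2}, and $Q$ need not commute with $A$.
\begin{enumerate}
\item[1.] If $d=1$, Hypothesis \ref{H3} holds with $\gamma=1/2$ for every $Q$, in particular for white noise.
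\item[2.] For $d\ge2$, it is assumed in \cite{CGT2} that $Qe_i=\la_ie_i$ and $\sum\la_i^\theta|e_i|_E^2<\infty$ for some $\theta<d/(d-2)$. We may take $\theta>1$. The numbers $u_i=S(s)(he_i)(\xi)$ satisfy $|u_i|\le|h|_E|e_i|_E$ and $\sum u_i^2\le cs^{-d/2}|h|_E^2$. Since $\sum\la_iu_i^2\le(\sum\la_i^\theta u_i^2)^{1/\theta}(\sum u_i^2)^{1-1/\theta}$, Hypothesis \ref{H3} holds with $\gamma=\frac d2(1-\frac1\theta)$.
\item[3.] The \emph{Riesz noise}, for which $Q$ has kernel $|\xi-\xi'|^{-2\gamma}$ with $0<\gamma<1\wedge\frac d2$, satisfies Hypothesis \ref{H3} with the same $\gamma$. Indeed, the bounds on $K$ give $\int K(s,\xi,\xi')|\xi'-\xi''|^{-2\gamma}d\xi'\le cs^{-\gamma}$.
\end{enumerate}
\end{Remark}

Unless otherwise stated, constants depend only on $\O$, $\mathcal A$, $Q$, $\gamma$ and $k$. We denote by $\H^p_{\la,t}$ the space of adapted $E$-valued processes on $[\la,t]$, with paths continuous and $E_0$-valued on $(\la,t]$, such that
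\[|X|^p_{\H^p_{\la,t}}:=\E\sup_{s\in[\la,t]}|X(s)|_E^p<\infty.\]
Continuity at $s=\la$ is not required, because the initial datum need not vanish on $\partial\O$.

\section{Main results}

For $0\le\la<t$ and $x\in E$, we study the equation
\begin{equation}\label{eq}
\begin{cases}dX(s)=(AX(s)+f(X(s)))\,ds+\sqrt\e\,\sigma(X(s),Y(s))\,dW_s,\qquad X(\la)=x,\\[2pt]
Y(s)=\E(g(X(t))|\F_s),\qquad s\in[\la,t],\end{cases}
\end{equation}
where $Y$ is taken c\`adl\`ag.

\begin{Definition}
A process $X\in\H^1_{\la,t}$ is a \emph{mild solution} of \eqref{eq} if, for $s\in[\la,t]$,
\[X(s)=S_k(s-\la)x+\int_\la^sS_k(s-r)\phi(X(r))\,dr+\sqrt\e\int_\la^sS_k(s-r)\sigma(X(r),Y(r))\,dW_r.\]
\end{Definition}

The formula used in \cite{CGT2} has $(S,f)$ in place of $(S_k,\phi)$. The two are equivalent, since each is equivalent to the weak formulation \cite[Chapter 6]{DPZ}.

\begin{Definition}
Equation \eqref{eq} is \emph{well posed up to time $T$} if the following holds for all $0\le\la<t\le T$. For each $x\in E$ there is a mild solution $X^x\in\bigcap_{p\ge1}\H^p_{\la,t}$, it is the only mild solution in $\bigcup_{p>1}\H^p_{\la,t}$, and
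\begin{equation}\label{lip}
|X^{x_1}-X^{x_2}|_{\H^p_{\la,t}}\le c_{T,p}\,|x_1-x_2|_E,\qquad p\ge1.
\end{equation}
\end{Definition}

Recall that $\omega$ and $\Theta$ were defined in \eqref{Theta}.

\begin{Theorem}\label{T1}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. There is $c_*>0$, depending only on $\O$, $\mathcal A$, $Q$, $\gamma$ and $k$, such that \eqref{eq} is well posed up to time $T\ge1$ whenever
\[\e\,L^2\,\Theta(T)\le c_*.\]
The constant in \eqref{lip} does not depend on $\e$.
\end{Theorem}

The next theorem shows that the order of this threshold is optimal, for every $k$.

\begin{Theorem}\label{T2}
Assume Hypotheses \ref{H2} and \ref{H3}, and take $V=\R$ and
\[f(u)=ku+(u^-)^2,\qquad \sigma(x,y)\equiv y,\qquad g(x)=m(x).\]
If $\omega\ne0$, let $Q$ have rank at least two. If $\omega=0$, let the noise be white, with $d=1$ and $\gamma=1/2$, or a Riesz noise of exponent $\gamma$. Then there is $c^*>0$ such that, whenever $t\ge1$ and $\e\,\Theta(t)\ge c^*$, equation \eqref{eq} has no mild solution in $\H^1_{0,t}$ with initial datum $Me_1$, for any $M\ge t^3e^{|\omega|t}$.
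\end{Theorem}

Nor can the uniqueness class be enlarged to $p=1$.

\begin{Theorem}\label{T3}
Assume Hypothesis \ref{H2}, and take $V=\R$, $f(u)=\alpha_1u$, $\sigma(x,y)\equiv y$, $g(x)=|m(x)|$ and $Q=e_1\otimes e_1$. For all $\e,t>0$, equation \eqref{eq} has infinitely many mild solutions in $\H^1_{0,t}$ with initial datum $0$.
\end{Theorem}

Finally, ellipticity can remove the dependence on $T$. We write $\osc g:=\sup_{x,x'}|g(x)-g(x')|_V$.

\begin{Theorem}\label{T4}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. Suppose that $g$ is bounded, that $0<\sigma_0\le\sigma(x,y)(\xi)\le\sigma_1$, and that $e_1,\dots,e_n\in Q^{1/2}(H)$ for some $n$ with
\[\alpha_{n+1}\ge(1+k^+)(1+\sigma_1/\sigma_0).\]
There is $c_0>0$, depending only on $\O$, $\mathcal A$, $Q$, $\gamma$, $k$, $\sigma_0$ and $\sigma_1$, such that \eqref{eq} is well posed up to every time $T$ whenever
\[\sqrt\e\,L+L'_\sigma\osc g\le c_0.\]
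\end{Theorem}

This applies, for instance, to $f(u)=ku-u^3$ with any $k$. The lower bound on $\sigma$ cannot be dropped; see Remark \ref{degenerate}.

\section{The stochastic convolution}

Let $\Gamma$ be a progressively measurable $E$-valued process on $[\la,t]$, with $t-\la\le T$. We set
\[\Gamma^*:=\sup_s|\Gamma(s)|_E,\qquad z(s):=\int_\la^sS_k(s-r)\Gamma(r)\,dW_r,\]
and we fix $\bar p>\max\{2(d+2)/(1-\gamma),\,1/\gamma\}$.

\begin{Lemma}\label{conv}
If $p\ge1$ and $\|\Gamma^*\|_p<\infty$, then $z$ has continuous paths in $E_0$ and
\begin{equation}\label{max}
|z|_{\H^p_{\la,t}}\le c_{T,p}\,(t-\la)^{(1-\gamma)/4}\,\|\Gamma^*\|_p.
\end{equation}
Moreover, for $s_0\in[\la,t]$, $\xi_0\in\partial\O$ and $\rho>0$,
\begin{equation}\label{bdry}
\Big\|\sup_{|s-s_0|\le\rho^2,\ |\xi-\xi_0|\le3\rho}|z(s,\xi)|\Big\|_{\bar p}\le c_T\,\rho^{1-\gamma}\,\|\Gamma^*\|_{\bar p}.
\end{equation}
\end{Lemma}

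\begin{proof}
Let $|h|_E\le1$ and $s\le T$, and consider the functional $w\mapsto S_k(s)(hQ^{1/2}w)(\xi)$ on $H$. By Hypothesis \ref{H3}, its norm is at most $c_Ts^{-\gamma/2}$. By \eqref{grad} and the semigroup law, its derivatives in $\xi$ and $s$ have norms at most $c_Ts^{-(\gamma+1)/2}$ and $c_Ts^{-\gamma/2-1}$. Hence, with $\delta=|s-s'|^{1/2}+|\xi-\xi'|$, the Burkholder--Davis--Gundy inequality gives
\[\|z(s,\xi)-z(s',\xi')\|_p\le c_{T,p}\|\Gamma^*\|_p\Big(\int_0^\infty r^{-\gamma}\Big(1\wedge\frac{\delta^2}r\Big)dr\Big)^{1/2}\le c_{T,p}\,\delta^{1-\gamma}\|\Gamma^*\|_p.\]
Since $z$ vanishes on $\partial\O$, this remains true when $z$ is extended by zero outside $\O$, and constantly in time outside $[\la,t]$.

For $p\ge\bar p$, Kolmogorov's criterion bounds in $L^p(\Omega)$ the H\"older seminorm of order $(1-\gamma)/2$ with respect to $\delta$. As $z(\la)=0$, we get \eqref{max}. The same criterion, applied to the field $\rho^{\gamma-1}z(s_0+\rho^2s,\xi_0+\rho\xi)$, which vanishes at the origin, gives \eqref{bdry}.

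For $p<\bar p$ we use Lenglart's truncation argument. On $\{\Gamma^*\le a\}$, the process $z$ coincides with the convolution of $\Gamma1_{\{|\Gamma|_E\le a\}}$. Therefore
\[\P\big(\sup_s|z(s)|_E>(t-\la)^{(1-\gamma)/4}a\big)\le\P(\Gamma^*>a)+c_T\,a^{-\bar p}\,\E(\Gamma^*\wedge a)^{\bar p},\]
and it remains to integrate against $pa^{p-1}da$.
\end{proof}

\section{Salins' solution map and a comparison principle}

Given $x\in E$ and $z\in C([\la,t];E_0)$ with $z(\la)=0$, we look for a bounded continuous $u:(\la,t]\to E_0$ such that
\begin{equation}\label{det}
u(s)=S_k(s-\la)x+\int_\la^sS_k(s-r)\phi(u(r))\,dr+z(s).
\end{equation}
The Lipschitz dependence of $u$ on $z$ is due to Salins \cite{Sal}; see also \cite[Section 6]{CGT2}. We need a one-sided, pointwise version. By a \emph{barrier} we mean a function
\[b(s)=S_k(s-\la)b_0+\int_\la^sS_k(s-r)h(r)\,dr,\]
with $b_0$ and $h$ bounded and non-negative.

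\begin{Lemma}\label{comp}
Let $u_i$ solve \eqref{det} with data $(x_i,z_i)$, $i=1,2$. Let $b$ be a barrier and $\delta\ge0$ a constant such that $b_0\ge x_1-x_2$ and $b+z_1-z_2\ge-\delta$. Then
\[u_1-u_2\le b+z_1-z_2+\delta e^{k^+(s-\la)}.\]
\end{Lemma}

\begin{proof}
The function $w=u_1-u_2-(z_1-z_2)-b$ is the variational solution of
\[\partial_sw=(A+k)w+\phi(u_1)-\phi(u_2)-h,\qquad w(\la)=x_1-x_2-b_0\le0.\]
Put $\bar w=(w-\delta e^{k^+(s-\la)})^+$, which belongs to $H^1_0(\O)$. Where $\bar w>0$ we have $u_1>u_2$, and so $\phi(u_1)\le\phi(u_2)$. Testing with $\bar w$ gives $\frac d{ds}|\bar w|_H^2\le2k|\bar w|_H^2$. Hence $\bar w=0$.
\end{proof}

Taking $b_0=(x_1-x_2)^+$ and $h=0$, and then exchanging the indices, we obtain
\begin{equation}\label{pm}
(u_1-u_2)^\pm(s)\le S_k(s-\la)(x_1-x_2)^\pm+2e^{k^+(s-\la)}\sup_{r\le s}|z_1(r)-z_2(r)|_E.
\end{equation}

\begin{Lemma}
Equation \eqref{det} has a unique solution, denoted by $\M(x,z)$.
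\end{Lemma}

\begin{proof}
Uniqueness follows from \eqref{pm}. Choose non-increasing Lipschitz functions $\phi_j\to\phi$ locally uniformly, and let $u_j$ be the corresponding solutions. The function $0$ solves the equation for $\phi_j$ with data $(0,-\int_\la^sS_k(s-r)\phi_j(0)\,dr)$, so \eqref{pm} shows that the $u_j$ are uniformly bounded. Now $u_j$ solves the equation for $\phi$ with $z$ replaced by
\[z(s)+\int_\la^sS_k(s-r)(\phi_j-\phi)(u_j(r))\,dr,\]
which converges uniformly to $z$. By \eqref{pm}, $u_j$ converges uniformly, and its limit solves \eqref{det}.
\end{proof}

\begin{Lemma}\label{stab}
Let $p\ge1$, $t-\la\le T$ and $X_i=\M(x_i,z_i)\in\H^p_{\la,t}$. Suppose that
\[z_1(s)-z_2(s)=\int_\la^sS_k(s-r)B(r)\,dr+\int_\la^sS_k(s-r)\Gamma(r)\,dW_r+z_0(s),\]
where $|B|_E+|\Gamma|_E\le L_0|X_1-X_2|_E$. Then
\[|X_1-X_2|_{\H^p_{\la,t}}\le c_{T,p,L_0}\big(\||x_1-x_2|_E\|_p+|z_0|_{\H^p_{\la,t}}\big).\]
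\end{Lemma}

\begin{proof}
On $[a,a+h]$ we have $X_i=\M(X_i(a),z_i-S_k(\cdot-a)z_i(a))$. For $h\le1$, \eqref{pm} and \eqref{max} give
\[|X_1-X_2|_{\H^p_{a,a+h}}\le c\,\||X_1(a)-X_2(a)|_E\|_p+c\,|z_0|_{\H^p_{\la,t}}+c_pL_0h^{(1-\gamma)/4}|X_1-X_2|_{\H^p_{a,a+h}}.\]
We take $h$ small enough to absorb the last term, and iterate.
\end{proof}

Consider now the forward equation
\begin{equation}\label{fwd}
dX=(AX+f(X)+B(s,X))\,ds+\Sigma(s,X)\,dW_s,\qquad X(\la)=x\in L^p(\Omega,\F_\la;E).
\end{equation}
The coefficients $B$ and $\Sigma$ are $E$-valued, progressively measurable, uniformly Lipschitz on $E_0$, and bounded at $0$. The estimate in the last proof makes the Picard map a contraction on short intervals. So \eqref{fwd} has a unique solution in $\H^p_{\la,t}$, for any $p\ge1$, and it depends on $x$ in a Lipschitz way.

If the coefficients and $x$ are deterministic, the Picard iterates show that the solution is a functional of the increments of $W$ after time $\la$, and that its law does not depend on the stochastic basis. Approximating random initial data by simple ones, we get the Markov property with respect to $(\F_s)$, also for pairs of solutions. In this case we write $P_{\la,s}G(x)=\E G(X(s))$.

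\section{The decoupling field}

Fix $\e,t>0$ and a bounded function $\ell:[0,t]\to[0,\infty)$. Let $\mathcal V_\ell$ be the set of continuous maps $v:[0,t]\times E_0\to V$ with $\Lip v(s,\cdot)\le\ell(s)$ for all $s$. For $v\in\mathcal V_\ell$, let $X_v^{\la,x}$ solve \eqref{fwd} with $B=0$ and diffusion coefficient
\[\Sigma_v(s,x):=\sqrt\e\,\sigma(x,v(s,x)).\]
We define $\Psi v(\la,x):=\E\,g(X_v^{\la,x}(t))$.

\begin{Proposition}\label{field}
Suppose that $\Lip\Psi v(s,\cdot)\le\ell(s)$ for all $v\in\mathcal V_\ell$ and $s\le t$. Then $\Psi$ has a fixed point $v\in\mathcal V_\ell$. For all $\la<t$ and $x\in E$, the process $X^{\la,x}_v$ is the only mild solution of \eqref{eq} in $\bigcup_{p>1}\H^p_{\la,t}$.
\end{Proposition}

\begin{proof}
In this proof constants may also depend on $\e$, $t$, $\sup\ell$ and the coefficients.

\emph{Step 1.} For $s<s'$, the Markov property gives
\[|\Psi v(s,x)-\Psi v(s',x)|_V\le c\,\E|X_v^{s,x}(s')-x|_E.\]
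For $x\in E_0$ this tends to zero with $s'-s$, by \eqref{pm}, \eqref{max} and the continuity of $\M(x,0)$ at the initial time. Thus $\Psi$ maps $\mathcal V_\ell$ into itself.

\emph{Step 2.} The set $\mathcal V_\ell$ is complete for each of the equivalent metrics
\[d_\mu(v,v')=\sup_{s,x}e^{-\mu(t-s)}\frac{|v(s,x)-v'(s,x)|_V}{1+|x|_E},\qquad\mu\ge1.\]
Let $X'=X^{\la,x}_{v'}$ and $C(v')=1+\sup_s|v'(s,0)|_V$. Comparing $X'$ with $\M(0,0)$ by Lemma \ref{stab}, we get $|X'|_{\H^1_{\la,t}}\le c\,C(v')(1+|x|_E)$.

Next we apply Lemma \ref{stab} to $X_v^{\la,x}$ and $X'$. Here $z_0$ is the convolution of $\Gamma_0(r)=(\Sigma_v-\Sigma_{v'})(r,X'(r))$, and
\[|\Gamma_0(r)|_E\le c\,e^{\mu(t-r)}\,d_\mu(v,v')\,(1+|X'(r)|_E).\]
We split $\Gamma_0$ at time $\la+\mu^{-1/2}$ and use \eqref{max} for both parts. After that time the convolution of the first part just evolves by $S_k$. This yields
\[d_\mu(\Psi v,\Psi v')\le c\,C(v')\big(\mu^{-(1-\gamma)/8}+e^{-\sqrt\mu}\big)\,d_\mu(v,v').\]
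Taking $v'=0$ and $\mu_1$ large, we see that the ball $\{d_{\mu_1}(v,0)\le2d_{\mu_1}(\Psi0,0)\}$ is invariant. On this ball $C$ is bounded, so $\Psi$ is a contraction for $d_\mu$ if $\mu$ is large. Let $v$ be its fixed point.

By the Markov property, $\E(g(X_v^{\la,x}(t))|\F_s)=v(s,X_v^{\la,x}(s))$ for $s>\la$. Hence $X_v^{\la,x}$ solves \eqref{eq}.

\emph{Step 3.} Let $X\in\H^p_{\la,t}$, with $p>1$, be any solution of \eqref{eq}. Suppose that $Y(b)=v(b,X(b))$ for some $b>\la$; this is true for $b=t$. For $\la<a<b$, put $\tilde X=X_v^{a,X(a)}$ and $\tilde Y(s)=v(s,\tilde X(s))$.

Both $Y$ and $\tilde Y$ are martingales, and $|Y(b)-\tilde Y(b)|_V\le\ell(b)|X(b)-\tilde X(b)|_E$. Doob's inequality, \eqref{pm} and \eqref{max} give
\[|X-\tilde X|_{\H^p_{a,b}}\le c_p\,(b-a)^{(1-\gamma)/4}\,|X-\tilde X|_{\H^p_{a,b}}.\]
So there is $h>0$, independent of $b$, such that $X=\tilde X$ and $Y=\tilde Y$ on $[a,b]$ when $b-a\le h$. After finitely many steps we find that $Y(s)=v(s,X(s))$ for all $s>\la$. Thus $X$ solves the same forward equation as $X^{\la,x}_v$, and the two coincide.
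\end{proof}

In both of our applications $\Lip\Sigma_v(s,\cdot)\le1$. Lemma \ref{stab} then gives \eqref{lip}, with a constant independent of $\e$. So only the assumption of Proposition \ref{field} remains to be checked.

\section{Proof of Theorem \ref{T1}}

By \eqref{IU}, we can fix $\tau\ge2$ such that
\begin{equation}\label{tau}
\tfrac78\,m(x)\,e_1\le e^{-\omega\tau}S_k(\tau)x\le\tfrac98\,m(x)\,e_1\qquad\text{for all }x\ge0.
\end{equation}
We put $a_0=\frac14e^{-|\omega|\tau}$.

\subsection{The boundary layer}
Near $\partial\O$, a stochastic convolution is in general not dominated by a multiple of $e_1$. We cover the excess by a barrier of small mass.

\begin{Lemma}\label{layer}
Let $z$ be the stochastic convolution of $\Gamma$ on $[0,\tau]$, and let $\kappa=\|\Gamma^*\|_{\bar p}$. There is a random variable $R\ge0$, with $\E R\le c\,\kappa^{1/\gamma}$, such that the following holds almost surely. For each $\delta>0$ there is a barrier $b$ with
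\[|z|\le a_0e_1+b+\delta\quad\text{on }[0,\tau]\times\O,\qquad m(b(\tau))\le R.\]
\end{Lemma}

\begin{proof}
Let $\rho$ run over the numbers $2^j\le\operatorname{diam}\O$, $j\in\mathbb Z$. We cover $[0,\tau]\times\{\rho<\dist(\cdot,\partial\O)\le2\rho\}$ by a family $\mathcal D_\rho$ of at most $c\rho^{-d-1}$ cylinders
\[D=\{(s,\xi):\ s\in[0,\tau],\ |s-s_D|\le\rho^2,\ |\xi-\xi_D|\le\rho/4\},\]
centred in that set. Choose smooth functions $0\le\chi_D\le1$, equal to $1$ on $D$ and supported in $\{|s-s_D|\le2\rho^2,\ |\xi-\xi_D|\le\rho/2\}$, such that
\[h_D:=|(\partial_s-\mathcal A-k)\chi_D|\le c\rho^{-2}.\]
Let $b_D$ be the barrier with data $\chi_D(0)$ and $h_D$. Duhamel's formula gives $b_D\ge\chi_D$. Since $e_1\le c\rho$ on the support of $\chi_D$, we also have $m(b_D(\tau))\le c\rho^{d+1}$.

On $D$ we have $a_0e_1\ge a_1\rho$, for a constant $a_1>0$. Set
\[Z_D=\big(\sup_D|z|-a_1\rho\big)^+,\qquad R=\sum_\rho\sum_{D\in\mathcal D_\rho}Z_D\,m(b_D(\tau)).\]
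Given $\delta$, choose $\rho_1$ so small that $|z|\le\delta$ within distance $2\rho_1$ of $\partial\O$. Then the finite sum $b=\sum_{\rho\ge\rho_1}\sum_{D\in\mathcal D_\rho}Z_Db_D$ has the required properties.

By \eqref{bdry} and the inequality $(u-a)^+\le\min\{u,u^{\bar p}a^{1-\bar p}\}$, we have $\E Z_D\le c\min\{\kappa\rho^{1-\gamma},\kappa^{\bar p}\rho^{1-\gamma\bar p}\}$. Since $\gamma<1<\gamma\bar p$,
\[\E R\le c\sum_{\rho\le\kappa^{1/\gamma}}\kappa\,\rho^{1-\gamma}+c\sum_{\rho>\kappa^{1/\gamma}}\kappa^{\bar p}\rho^{1-\gamma\bar p}\le c\,\kappa^{1/\gamma}.\qedhere\]
\end{proof}

\subsection{A first moment estimate}
For $x\in E$, let $N_+(x)$ be the least $M\ge0$ such that $m(x\vee\frac M4e_1)\le M$. The function $M\mapsto M-m(x\vee\frac M4e_1)$ is continuous and increases at rate at least $3/4$. Hence, for $M,R\ge0$,
\begin{equation}\label{gauge}
m\big(x\vee\tfrac M4e_1\big)\le M+R\quad\Longrightarrow\quad N_+(x)\le M+\tfrac43R.
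\end{equation}
In particular $N_+$ is continuous, and $m(x^+)\le N_+(x)\le\frac43m(x^+)$. We define
\[N(x):=\max\Big\{N_+(x),\ N_+(-x),\ \tfrac34\,m(|x|),\ \frac{|x|_E}{2|e_1|_E}\Big\}.\]
This functional is even, positively homogeneous and comparable to $|\cdot|_E$.

\begin{Proposition}\label{onestep}
Let $X_1,X_2$ solve \eqref{fwd} on $[0,\tau]$, with $B=0$, with $\Lip\Sigma(s,\cdot)\le\kappa\le1$, and with deterministic initial data $x_1,x_2$. Then
\[\E\,N(X_1(\tau)-X_2(\tau))\le e^{\omega\tau}\big(1+c\,\kappa^{1/\gamma}\big)\,N(x_1-x_2).\]
\end{Proposition}

\begin{proof}
We may assume $N_0:=N(x_1-x_2)>0$. Put
\[x=\frac{x_1-x_2}{N_0},\qquad\eta=e^{-\omega\tau}\,\frac{X_1(\tau)-X_2(\tau)}{N_0},\qquad\Gamma=\frac{\Sigma(\cdot,X_1)-\Sigma(\cdot,X_2)}{N_0}.\]
By Lemma \ref{stab}, $\|\Gamma^*\|_{\bar p}\le c\kappa$. Let $z$ be the convolution of $\Gamma$, and set $\zeta=\sup_s|z(s)|_E$ and $\mu=e^{-\omega\tau}m(z(\tau))$. Then
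\begin{equation}\label{mom}
\E\mu=0,\qquad|\mu|\le c\zeta,\qquad\E\,\zeta^{1/\gamma}\le c\,\kappa^{1/\gamma}.
\end{equation}

\emph{Step 1.} Since $N(x)=1$, we have $m(x^\pm)\le1$ and $m(|x|)\le4/3$. Exchanging the indices if necessary, we may assume $m(x^-)\le2/3$. By \eqref{pm},
\[\eta^\pm\le e^{-\omega\tau}S_k(\tau)x^\pm+c\zeta.\]
Therefore $m(\eta^\pm)\le m(x^\pm)+c\zeta$ and, by \eqref{tau}, $|\eta|\le\frac98e_1+c\zeta$. It follows that
\begin{equation}\label{crude}
N_+(\eta)\le\tfrac43+c\zeta,\qquad\max\Big\{N_+(-\eta),\ \tfrac34m(|\eta|),\ \frac{|\eta|_E}{2|e_1|_E}\Big\}\le\tfrac89+c\zeta.
\end{equation}
We fix a constant $\zeta_0>0$ so small that, on $\{\zeta\le\zeta_0\}$, we have $|\mu|\le1$ and $\frac89+c\zeta\le1+\mu$.

\emph{Step 2.} We improve the first bound in \eqref{crude} on $\{\zeta\le\zeta_0\}$. As $N_+(x)\le1$, we have $m(x\vee\frac14e_1)\le1$. Adding a multiple of $e_1$, we find $y\ge x\vee\frac14e_1$ with $m(y)=1$. Then $S_k(s)y\ge a_0e_1$ for $s\le\tau$.

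Let $R$ and $b$ be given by Lemma \ref{layer}, so that $S_k(\cdot)y+b+z\ge-\delta$. Lemma \ref{comp}, applied with the barrier $N_0(S_k(\cdot)y+b)$, gives
\[\eta\le U:=e^{-\omega\tau}\big(S_k(\tau)y+b(\tau)+z(\tau)+\delta e^{k^+\tau}\big).\]
By \eqref{tau} and the choice of $b$,
\[U\ge\big(\tfrac78-\tfrac14\big)e_1\ge\tfrac{1+\mu}4\,e_1.\]
Hence $m(\eta\vee\frac{1+\mu}4e_1)\le m(U)\le1+\mu+cR+c\delta$. Letting $\delta\to0$ and using \eqref{gauge}, we get $N_+(\eta)\le1+\mu+cR$.

\emph{Step 3.} On $\{\zeta\le\zeta_0\}$ we have shown that $N(\eta)\le1+\mu+cR$. On the complement, \eqref{crude} gives $N(\eta)-\mu\le c\,\zeta^{1/\gamma}$. In both cases
\[N(\eta)\le1+\mu+cR+c\,\zeta^{1/\gamma},\]
and we conclude by \eqref{mom} and Lemma \ref{layer}.
\end{proof}

\subsection{Conclusion}
Let $t\le T$ and $v\in\mathcal V_\ell$, and suppose that $\Lip\Sigma_v(s,\cdot)\le\kappa(s)\le1$, with $\kappa$ non-increasing. We apply Proposition \ref{onestep} and the Markov property on the $J=\lfloor(t-\la)/\tau\rfloor$ consecutive intervals of length $\tau$ that start from $\la$, and Lemma \ref{stab} on the remaining piece. For a constant $c_1\ge1$ we obtain
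\begin{equation}\label{iter}
\Lip\Psi v(\la,\cdot)\le c_1L_g\exp\big(\omega(t-\la)+\Lambda\big),\qquad\Lambda:=c_1\sum_{0\le j<J}\kappa(\la+j\tau)^{1/\gamma}.
\end{equation}
We choose
\[\ell(s)=3c_1L_g\,e^{\omega^+(t-s)},\qquad\kappa(s)=3c_1\sqrt\e\,L\,e^{\omega^+(t-s)}.\]
Then $\Lip\Sigma_v(s,\cdot)\le\sqrt\e(L_\sigma+L'_\sigma\ell(s))\le\kappa(s)$, and $\kappa\le1$ if $c_*$ is small. Moreover
\[\Lambda\le c\,(\sqrt\e Le^{\omega T})^{1/\gamma}\quad\text{if }\omega>0,\qquad\Lambda\le c\,(\sqrt\e L)^{1/\gamma}(t-\la)\quad\text{if }\omega\le0.\]
If $\e L^2\Theta(T)\le c_*$ and $c_*$ is small, it follows that $\Lambda\le1$ when $\omega\ge0$, and that $\Lambda\le|\omega|(t-\la)$ when $\omega<0$. In all cases \eqref{iter} gives $\Lip\Psi v(\la,\cdot)\le\ell(\la)$, and Proposition \ref{field} applies.\qed

\section{Proof of Theorem \ref{T2}}

Only the first moment of $Y$ is at our disposal, so we need a lower bound in $L^1$ for the noise it generates. This is where two independent Brownian motions are used.

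\begin{Lemma}\label{planar}
Let $\beta$ be a planar $(\F_s)$-Brownian motion, let $Y$ be a real c\`adl\`ag martingale on $[0,h]$, and let $I(s)=\int_0^sY\,d\beta$. If $\E\sup_s|I(s)|<\infty$, then $\E|I(h)|\ge\sqrt h\,\E|Y(0)|$.
\end{Lemma}

\begin{proof}
For $\delta>0$, put $\Phi(u)=(\delta+|u|^2)^{1/2}$ on $\R^3$ and $U(s)=(I(s),\sqrt{h+\delta-s}\;Y(s))$. For each unit vector $\nu\perp u$ we have $D^2\Phi(u)\ge\nu\otimes\nu/\Phi(u)$.

We choose $\nu=(\nu',0)$ with $\nu'\perp I(s)$. Then the second order term in It\^o's formula for $\Phi(U)$ is at least $Y^2/(2\Phi(U))\,ds$. The derivative of the square root contributes $-Y^2/(2\Phi(U))\,ds$, and the jump correction is non-negative by convexity. So $\Phi(U)$ is a local submartingale. It is of class (D), hence $\E\Phi(U(h))\ge\E\Phi(U(0))$. Now let $\delta\to0$.
\end{proof}

Suppose that $X\in\H^1_{0,t}$ is a solution with $X(0)=Me_1$, where $M\ge t^3e^{|\omega|t}$. We show that $\e\,\Theta(t)\le c$. We write
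\[\bar X=\E X,\qquad\bar\phi=\E\,\phi(X)\ge0,\qquad y_0=m(\bar X(t))=\E Y(0).\]

\emph{Step 1.} Let $\psi\ge0$ be bounded. By the mild formula,
\[\langle X(r),S_k(s-r)\psi\rangle_H-\int_0^r\langle\phi(X(r')),S_k(s-r')\psi\rangle_H\,dr',\qquad r\le s,\]
is a local martingale. We localize, and use dominated convergence for the first term and monotone convergence for the second. This gives
\begin{equation}\label{mean}
\langle\bar X(s),\psi\rangle_H=M\langle e_1,S_k(s)\psi\rangle_H+\int_0^s\int_\O\bar\phi(r)\,S_k(s-r)\psi\,d\xi\,dr.
\end{equation}
In particular $\bar X\ge0$. The choice $\psi=e_1$ gives
\begin{equation}\label{mass}
e^{-\omega s}m(\bar X(s))=M+\int_0^se^{-\omega r}m(\bar\phi(r))\,dr\le e^{-\omega t}y_0,\qquad s\le t.
\end{equation}

\emph{Step 2.} Let $U\Subset\O$ be open, $h\le1/2$ and $q>0$. Suppose that $\psi_1,\psi_2\in C_c^\infty(U)$ satisfy
\[|\psi_i|\le1,\qquad|(\mathcal A+k)\psi_i|\le c/h,\qquad\langle Q\psi_i,\psi_j\rangle_H=q^2\delta_{ij}.\]
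Then $\beta_i=q^{-1}\langle W,\psi_i\rangle_H$ are independent Brownian motions, and
\[\sqrt\e\,q\int_s^{s'}Y\,d\beta_i=\langle X(s')-X(s),\psi_i\rangle_H-\int_s^{s'}\big(\langle X,(\mathcal A+k)\psi_i\rangle_H+\langle\phi(X),\psi_i\rangle_H\big)\,dr.\]
By \eqref{mass}, the supremum over $s'$ of the right-hand side is integrable. So Lemma \ref{planar} applies on $[s,s+h]$, and $\E|Y(s)|\ge\E Y(0)$.

Let $J\subset[0,t]$ be an interval of length $|J|\ge1$. Integrating over those $s$ for which $[s,s+h]\subset J$, we obtain
\begin{equation}\label{local}
\sqrt{\e h}\;q\,|J|\;\E Y(0)\le c\int_J\int_U\big(\E|X|+h\bar\phi\big)\le c\int_J\int_U\big(\bar X+h\bar\phi+h^{-1}\big).
\end{equation}
In the last step we used $|u|=u+2u^-\le u+h(u^-)^2+h^{-1}$.

\emph{Step 3. The case $\omega\ne0$.} Since $Q$ has rank at least two and $C_c^\infty(\O)$ is dense in $H$, we can fix $U$, $\psi_i$ and $q$ as above, with $h=1/2$. We take $J=[0,1]$ if $\omega>0$, and $J=[t-1,t]$ if $\omega<0$. As $1_U\le ce_1$, \eqref{mass} and \eqref{local} give
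\[\sqrt\e\,y_0\le c\,\big(\Theta(t)^{-1/2}y_0+1\big).\]
Since $y_0\ge e^{\omega t}M\ge\Theta(t)^{1/2}$, we get $\e\,\Theta(t)\le c$.

\emph{Step 4. The case $\omega=0$.} Let $\rho=\rho_0/t$, where $\rho_0$ is a small constant, and let $\O_\rho=\{\rho<\dist(\cdot,\partial\O)<3\rho\}$. We claim that
\begin{equation}\label{green}
\int_0^tS_k(s)1_{\O_\rho}\,ds\le c\,\rho\,e_1.
\end{equation}
By \eqref{IU}, the times $s\ge2$ contribute at most $ct\rho^2e_1\le c\rho e_1$. The times $s\le2$ contribute at most $c(-A)^{-1}1_{\O_\rho}$. Now $w=\rho^2(1-e^{-e_1/\rho})\in D(A)$ satisfies $w\le\rho e_1$ and
\[-Aw=e^{-e_1/\rho}\big(\tfrac12\,a\nabla e_1\cdot\nabla e_1+\alpha_1\rho\,e_1\big)\ge c^{-1}1_{\O_\rho}.\]
This proves \eqref{green}. From \eqref{mean}, \eqref{mass} and \eqref{green} we deduce
\[\int_0^t\int_{\O_\rho}\bar X\le c\,\rho\,y_0,\qquad\int_0^t\int_{\O_\rho}\rho^2\bar\phi\le c\,\rho\,y_0.\]

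Fix two non-zero test functions in the unit ball, bounded by $1$, which are orthogonal and have equal norms for the covariance form of the noise on $\R^d$. The layer $\O_\rho$ contains at least $c^{-1}\rho^{1-d}$ disjoint balls $U$ of radius $\rho$. We rescale the two functions to each of them. Step 2 then applies with $h=\rho^2$, with $J=[0,t]$, and with $q$ a constant multiple of $\rho^{d-\gamma}$. Summing \eqref{local} over the balls gives
\[\sqrt\e\,\rho^{2-\gamma}\,t\,y_0\le c\,(\rho\,y_0+t/\rho).\]
Since $\rho t=\rho_0$ and $y_0\ge M\ge t^3$, we conclude that $\sqrt\e\,t^\gamma\le c$.\qed

\begin{Remark}\label{degenerate}
Small bounded coefficients do not improve the threshold. Let $\omega>0$ and let $Q$ have rank at least two. Take $f(u)=ku+u^-$, $\sigma=\chi(y)$ and $g=\chi(m(x))$, where $\chi$ is the truncation at $\pm\delta$, for any $\delta>0$. Then $|Y|\le\delta$, so that $\sigma=Y$.

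Suppose that \eqref{eq} is well posed up to time $t\ge1$. By \eqref{lip}, the solution starting from $Me_1$ has norm $O(M)$ in $\H^2_{0,t}$. Hence $\E Y(0)=y_0+O(M^2)$, where $y_0=m(\bar X(t))\ge M$. Since now $|u|=u+2\phi(u)$, \eqref{mass} and the first inequality in \eqref{local} give $\sqrt\e\,\E Y(0)\le ce^{-\omega t}y_0$. Letting $M\to0$, we find again $\e\,\Theta(t)\le c$.
\end{Remark}

\section{Proof of Theorem \ref{T3}}

Here $W=\beta e_1$, for a real Brownian motion $\beta$. The process $X=Ie_1$ solves \eqref{eq} with $x=0$ as soon as
\begin{equation}\label{scalar}
I(s)=\sqrt\e\int_0^sY\,d\beta,\qquad Y(s)=\E(|I(t)|\,|\F_s),\qquad\E\sup_s|I(s)|<\infty.
\end{equation}
Positive multiples of a solution of \eqref{scalar} are solutions, so it is enough to construct one with $Y(0)=1$. In this section constants may depend on $\e$ and $t$.

\emph{Step 1.} Put $t_j=(1-2^{-j})t$, and $a(s)=16^j$ for $s\in[t_j,t_{j+1})$. On $[0,t)$, let $U$ solve
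\[dU=(\sqrt\e+aU^2)(d\beta+aU\,ds),\qquad U(0)=0,\]
up to the first time $\vartheta$ at which $|U|=1$, and keep $U$ constant afterwards. If there is no such time, set $\vartheta=t$. Let $Z=-aU$ before $\vartheta$, and $Z=\sqrt\e\,U$ after $\vartheta$. In both phases
\[dU=(\sqrt\e-UZ)(d\beta-Z\,ds).\]
Let $Y$ solve $dY=YZ\,d\beta$ with $Y(0)=1$. Since $Z$ is bounded on each $[0,t_j]$, $Y$ is a positive martingale on $[0,t)$. By It\^o's formula, $I:=UY$ satisfies $dI=\sqrt\e\,Y\,d\beta$. Moreover $|I|\le Y$, with equality after $\vartheta$.

\emph{Step 2.} Let $q_j=\E(Y(t_j)1_{\{\vartheta>t_j\}})$. Define $\psi_j$ by
\[\psi_j(0)=\psi_j'(0)=0,\qquad\psi_j''(u)=2(\sqrt\e+16^ju^2)^{-2}.\]
Then $0\le\psi_j\le c\,4^{-j}$ on $[-1,1]$. Under the probability $Y(t_{j+1})\P$, the process $\beta-\int Z\,ds$ is a Brownian motion on $[0,t_{j+1}]$. Hence $\psi_j(U(s))-s\wedge\vartheta$ is a martingale on $[t_j,t_{j+1}]$ under this probability. It follows that
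\[(t_{j+1}-t_j)\,q_{j+1}\le c\,4^{-j}q_j,\]
that is, $q_{j+1}\le c\,2^{-j}q_j$. So $q_j$ decays faster than any exponential.

\emph{Step 3.} By Girsanov's theorem,
\[\E\big(Y(t_j)\log Y(t_j)\big)=\frac12\,\E\Big(Y(t_j)\int_0^{t_j}Z^2ds\Big)\le\frac t2\Big(\e+\sum_{i\ge0}256^iq_i\Big)<\infty.\]
Doob's $L\log L$ inequality gives $\E\sup_{s<t}Y(s)<\infty$. Thus $Y$ and $I$ extend continuously to $[0,t]$, and $Y$ is a martingale there.

On $\{\vartheta<t\}$ we have $Y(t)=|I(t)|$. Since $\E(Y(t)1_{\{\vartheta=t\}})\le q_j\to0$, on $\{\vartheta=t\}$ we have $Y(t)=0=|I(t)|$ almost surely. This proves \eqref{scalar}.\qed

\section{Proof of Theorem \ref{T4}}

In this section constants may also depend on $\sigma_0$ and $\sigma_1$, and $n$ is the smallest admissible integer. The following gradient bound is of the type introduced in \cite{HM}.

\begin{Lemma}\label{asf}
There are constants $\tau_1\ge1$, $\kappa_0\in(0,1]$ and $c_2$ with the following property. If $\Lip\Sigma_v(s,\cdot)\le\kappa_0$ for all $s$, then the transition operators of $X_v$ satisfy, for every bounded Lipschitz $G:E_0\to V$,
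\[\Lip(P_{\la,\la+\tau_1}G)\le\tfrac12\Lip G+c_2\,\e^{-1/2}\osc G.\]
\end{Lemma}

\begin{proof}
We take $\la=0$. Let $\Pi$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, let $\pi$ be the radial retraction of $H$ onto its unit ball, and let $\nu=2(1+k^+)/\sigma_0$.

Let $X_1=X_v^{0,x_1}$. Let $X_2$ start from $x_2$ and solve \eqref{fwd}, with diffusion coefficient $\Sigma_v$ and additional drift $\tilde\sigma\varphi$, where
\[\tilde\sigma(s)=\sigma(X_2(s),v(s,X_2(s))),\qquad\varphi=\nu\,\pi(\Pi\eta),\qquad\eta=X_1-X_2.\]
This drift is a bounded Lipschitz function of $X_2$, and $|\tilde\sigma\varphi|_E\le c|\eta|_E$. Let $z$ be the convolution of $\Sigma_v(\cdot,X_1)-\Sigma_v(\cdot,X_2)$, and put $\zeta=\sup_{s\le\tau_1}|z(s)|_E$ and $\delta=|x_1-x_2|_E$. By Lemmas \ref{stab} and \ref{conv},
\begin{equation}\label{apriori}
|\eta|_{\H^2_{0,\tau_1}}\le c_{\tau_1}\delta,\qquad\E\zeta\le c_{\tau_1}\kappa_0\,\delta.
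\end{equation}
In particular, the complement of $\Omega'=\{\sup_s|\eta(s)|_H\le1\}$ has probability at most $c_{\tau_1}\delta^2$.

\emph{Step 1.} Let $u\in H^1_0(\O)$, and write $u'=\Pi u$ and $u''=u-u'$. Pointwise we have $\tilde\sigma u'u\ge\frac12(\sigma_0|u'|^2-\sigma_1|u''|^2)$. By the choice of $\nu$ and $n$, this gives
\begin{equation}\label{coerc}
|(-A)^{1/2}u|_H^2+\nu\langle\tilde\sigma\,\Pi u,u\rangle_H\ge(1+k^+)|u|_H^2.
\end{equation}

On $\Omega'$, the function $w=\eta-z$ solves
\[\partial_sw=(A+k)w+\phi(X_1)-\phi(X_2)-\nu\tilde\sigma\,\Pi\eta.\]
We test this equation with $\bar w=\sign(w)(|w|-\zeta)^+$. Where $\bar w\ne0$, $\eta$ has the sign of $\bar w$, so the contribution of $\phi$ is non-positive. Since $|w-\bar w|\le\zeta$ and $|\eta-\bar w|\le2\zeta$, \eqref{coerc} gives
\[\tfrac12\tfrac d{ds}|\bar w|_H^2\le-|\bar w|_H^2+c\,\zeta\,|\bar w|_H.\]
Hence $|\eta(s)|_H\le c(e^{-s}\delta+\zeta)$.

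Next we apply \eqref{pm} on $[\tau_1-1,\tau_1]$. Since $S_k(1)$ and $\Pi$ are bounded from $H$ to $E$, we get $|\eta(\tau_1)|_E\le c(e^{-\tau_1}\delta+\zeta)$ on $\Omega'$, with $c$ independent of $\tau_1$. In view of \eqref{apriori}, we can fix first $\tau_1$ and then $\kappa_0$ so that
\[\E\big(1_{\Omega'}|\eta(\tau_1)|_E\big)\le\delta/2.\]

\emph{Step 2.} The process $\varphi$ is bounded and takes values in the finite-dimensional space $\Pi H\subset Q^{1/2}(H)$. By Girsanov's theorem, there is a probability $D\,\P$ under which $W+\e^{-1/2}\int_0^\cdot\varphi\,ds$ has the law of $W$. Under it, $X_2$ solves the equation without additional drift, so $P_{0,\tau_1}G(x_2)=\E(D\,G(X_2(\tau_1)))$. Pinsker's inequality and \eqref{apriori} give
\[\E|D-1|\le\Big(\e^{-1}\,\E\int_0^{\tau_1}|Q^{-1/2}\varphi|_H^2\,ds\Big)^{1/2}\le c_2\,\e^{-1/2}\delta.\]
Together with Step 1, this yields
\[|P_{0,\tau_1}G(x_1)-P_{0,\tau_1}G(x_2)|_V\le\big(\tfrac12\Lip G+c_2\e^{-1/2}\osc G\big)\,\delta+c\,\delta^2\osc G.\]
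The last term disappears when the segment from $x_1$ to $x_2$ is divided into arbitrarily many equal parts.
\end{proof}

Suppose that $\Lip\Sigma_v(s,\cdot)\le\kappa_0$ on $[0,t]$. By Lemma \ref{stab}, there is a constant $c_3\ge1$ such that $\Lip(P_{s,t}g)\le c_3L_g$ for $t-s\le\tau_1$. Moreover $\osc(P_{s,t}g)\le\osc g$ for all $s$. Applying Lemma \ref{asf} repeatedly, backward in time, we obtain
\[\Lip\Psi v(s,\cdot)=\Lip(P_{s,t}g)\le\ell:=c_3L_g+2c_2\,\e^{-1/2}\osc g,\qquad s\in[0,t].\]
For this constant $\ell$, every $v\in\mathcal V_\ell$ satisfies
\[\Lip\Sigma_v(s,\cdot)\le\sqrt\e\,(L_\sigma+L'_\sigma\ell)\le c_3\sqrt\e\,L+2c_2L'_\sigma\osc g\le\kappa_0,\]
provided that $c_0\le\kappa_0/(c_3+2c_2)$. Thus Proposition \ref{field} applies for every $t>0$.\qed

\end{document}
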